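\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{dis}[theorem]{Discussion}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
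\newcommand{\init}{\operatorname{in}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Symbolic powers of ideals of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the height in the containment theorem of Ein--Lazarsfeld--Smith and Hochster--Huneke can be traded for the logarithm of the degree. In characteristic $0$, the ideal of any $e$ points in a projective space of any dimension satisfies $I^{(\lambda n-\lambda+1)}\subseteq I^n$ for all $n$, with $\lambda\sim 2\ln e$. For a reduced projective scheme of dimension $d$ and degree $e$, one can take $\lambda=O(\ln e+\sqrt{d\ln e})$. Harbourne's Conjecture holds for every homogeneous radical ideal of big height $c$ and degree at most $1.1^c/12$. We also show, in any equal characteristic, that radical ideals defining Cohen-Macaulay rings of multiplicity $e$ have asymptotic resurgence at most $1+\ln e$.
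\end{abstract}

\maketitle

\section{Introduction}\label{section intro}

This paper concerns the Containment Problem, which asks when a symbolic power $I^{(m)}$ of a radical ideal $I$ in a regular ring lies in an ordinary power $I^n$. The general answer is phrased in terms of the {\it big height} $c$ of $I$, the maximum of the heights of its minimal primes: by \cite{ELS,HH,MS,Murayama}, we always have $I^{(cn)}\subseteq I^n$. Harbourne proposed the following refinement \cite{Primer,HaHu}.

\begin{conjecture}[Harbourne]\label{harbourne}
If $I$ is a homogeneous radical ideal of big height $c$ in a polynomial ring, then $I^{(cn-c+1)}\subseteq I^n$ for every $n\geq 1$.
\end{conjecture}

This is false for certain points in the plane \cite{DST}. The best known cases in which it is true require $I$ to be generic or to have mild singularities: examples are general points in $\PP^2$ \cite{BH} and ideals defining F-pure rings \cite{GH}. For other ideals, attention has turned to large $n$, and to the following invariants.

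\begin{definition}[\cite{BH,GHVT,DFMS}]
The {\it resurgence} and the {\it asymptotic resurgence} of $I$ are
$$\rho(I)=\sup\left\{\frac mn ~\Big|~ I^{(m)}\not\subseteq I^n\right\}\qquad\text{and}\qquad \widehat\rho(I)=\sup\left\{\frac mn ~\Big|~ I^{(m)}\not\subseteq \overline{I^n}\right\}.$$
\end{definition}

Grifo, Huneke and Mukundan studied the inequality $\rho(I)<c$, which gives Harbourne's containment for $n\gg0$, and proved it for certain ideals defining Gorenstein rings \cite{GHM1,GHM2}. Bisui, H\`a and Mahato recently proved it for all radical ideals with $c\geq2$ \cite{BHM}. These theorems do not say how far below $c$ the resurgence lies, and the height alone cannot tell us, since $\rho(I)$ can be arbitrarily close to $c$ \cite{BH}.

We show that the resurgence can be comparable to $c$ only when the degree of $I$ is exponentially large in $c$. Below that range a much stronger containment holds, for every $n$, with no assumption on the position or the singularities of the scheme. By the {\it degree} of a reduced projective scheme we mean the sum of the degrees of all its irreducible components.

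\begin{theoremx}[Theorem \ref{main}]\label{thmA}
Let $I$ be the ideal of a reduced subscheme of $\PP^N$ of dimension $d$ and degree $e$ over a field of characteristic $0$. Let $c$ be the big height of $I$, and set $\ell=\ln(11e)$. Let $\lambda$ be an integer such that
\begin{itemize}
\item $\lambda\geq 14\ell+4\sqrt{\ell\min\{c,d\}}$, or
\item $d=0$ and $\lambda\geq 2\ell+2\ln\ell-1$.
\end{itemize}
Then for all $a,b,n\geq1$,
$$I^{(a+b+\lambda-1)}\subseteq I^{(a)}I^{(b)}\qquad\text{and}\qquad I^{(\lambda n-\lambda+1)}\subseteq I^n.$$
Moreover, Conjecture \ref{harbourne} holds whenever $e\leq 1.1^c/12$, and it holds for every set of at most $2^N/(3N)$ points in $\PP^N$.
\end{theoremx}

In particular, any $e$ points have resurgence at most $(2+o(1))\ln e$, whatever the ambient dimension. The same result holds for fat points with arbitrary multiplicities. The order $\ln e$ is optimal (Example \ref{grid}), and the square root term is needed for the first containment (Example \ref{discrepancy}).

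Harbourne and Huneke also conjectured that $I^{(Nn)}\subseteq\m^{(N-1)n}I^n$ for fat points in $\PP^N$, where $\m$ is the irrelevant ideal \cite[Conjecture 2.1]{HaHu}. The numerical consequence that motivated them, Chudnovsky's conjecture, is now a theorem of H\`a and Sivakumar \cite{HS}, and the containment is known with $\m^n$ in place of $\m^{(N-1)n}$ \cite[Theorem 1.5]{BHM}. We do not settle this conjecture, but Theorem \ref{thmA} gives the exponent $(N-\lambda)n$. This is asymptotic to the conjectured one as long as the number of points is subexponential in $N$; see Corollary \ref{HH corollary}.

Our second result is local, holds in any equal characteristic, and applies in particular to ideals defining Gorenstein rings. In exchange for an integral closure, it removes the dependence on the dimension.

\begin{theoremx}[Theorem \ref{CM}]\label{thmB}
Let $R$ be an excellent regular local ring containing a field, with perfect residue field. Let $I$ be a radical ideal of height $c\geq2$ such that $R/I$ is Cohen-Macaulay of multiplicity $e$. Then
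$$\widehat\rho(I)\leq c-\frac{c-1}{e^{1/(c-1)}}\leq 1+\ln e.$$
\end{theoremx}

For every $c$, and $e=w^c-1$ with $w\geq2$ an integer, the first bound is within $1$ of the best possible (Example \ref{grid}).

For squarefree monomial ideals, containments are statements about hypergraphs \cite{HT}, and logarithmic bounds come from making random choices. From that point of view, Theorem \ref{thmA} is an algebraic counterpart of the random coloring bounds for $2$-colorability and discrepancy \cite{AS}, and Theorem \ref{thmB} is a counterpart of Lov\'asz's comparison of covers with fractional covers \cite{Lovasz}. An arbitrary polynomial has no factors to choose from, so we need a different mechanism.

Our starting point is the proof of subadditivity for multiplier ideals by restriction to the diagonal \cite{DEL}, on which \cite{ELS} rests. We insert into that argument a divisor pulled back from the Grassmannian of lines in $\PP^N$. If this divisor is klt, it does not affect the restriction to the diagonal. It can nevertheless vanish along our scheme to an order close to the height, and then it cancels most of the height. We find such a divisor by a dimension count, using the K-semistability of the Grassmannian and Gr\"unbaum's inequality. Related ideas in prime characteristic are the use of splittings compatible with $I$ in \cite{GH} and with the diagonal in \cite{CRS}. The use of barycenters of Okounkov bodies in K-stability comes from \cite{FO,BJ}.

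Section \ref{section criterion} gives the criterion for containment, and Section \ref{section Grassmannian} produces the divisors it requires. Theorem \ref{thmA} is proved in Section \ref{section main}. Theorem \ref{thmB} is proved in Section \ref{section CM}, which can be read on its own.

\section{A sufficient condition for containment}\label{section criterion}

We refer to \cite{Laz} for multiplier ideals, klt pairs and vanishing theorems.

\begin{dis}\label{disc}
Let $R=\CC[x_0,\ldots,x_N]$ with $N\geq2$, and write $R\otimes R=\CC[x,y]$. Let $G$ be the Grassmannian of lines in $\PP^N$. The space $W_k=H^0(G,\OO_G(k))$ is the subspace of $R_k\otimes R_k$ spanned by the products of $k$ minors $x_iy_j-x_jy_i$. It is the irreducible representation of $\mathrm{GL}_{N+1}$ associated to the partition $(k,k)$, and it is annihilated by the derivations
$$y\cdot\partial_x=\sum_i y_i\frac{\partial}{\partial x_i}\qquad\text{and}\qquad x\cdot\partial_y=\sum_i x_i\frac{\partial}{\partial y_i}.$$
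Given a homogeneous prime $P$ of $R$ and $\psi\in R\otimes R$, we write $\ord_P(\psi)$ for the largest $r$ such that $\psi\in P^{(r)}\otimes R$. If $P$ defines $Z\subseteq\PP^N$ and $\psi$ is bihomogeneous, this is the order of $\psi$ at the generic point of $Z\times\PP^N$.

The blowup of $\PP^N\times\PP^N$ along the diagonal is
$$Y=\{(p,p',L)\in\PP^N\times\PP^N\times G~|~p,p'\in L\},$$
with exceptional divisor $E=\{p=p'\}$. The projection $\gamma\colon Y\to G$ is smooth, and so is its restriction to $E$. Let $H_1$ and $H_2$ be the pullbacks to $Y$ of the two hyperplane classes. Then $\gamma^*\OO_G(1)\sim H_1+H_2-E$ and $K_Y\sim-(N+1)(H_1+H_2)+(N-1)E$, so
\begin{equation}\label{canonical}
K_Y+E\sim-N\gamma^*\OO_G(1)-H_1-H_2.
\end{equation}
\end{dis}

We will allow ideals of the form
\begin{equation}\label{fat}
I=P_1^{(m_1)}\cap\cdots\cap P_s^{(m_s)},
\end{equation}
where $m_j\geq1$ and the primes $P_j$ define the irreducible components $Z_j$ of a nonempty reduced scheme $X\subsetneq\PP^N$. For these, $I^{(n)}=\bigcap_jP_j^{(nm_j)}$. We write $c_j$ for the height of $P_j$.

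\begin{proposition}\label{criterion}
Let $I\subseteq R$ be as in \eqref{fat}, and let $\lambda\geq1$ be an integer. Suppose that there is a nonzero $\psi\in W_k$, for some $k\geq1$, such that:
\begin{enumerate}[a)]
\item the pair $(G,\frac Nk\dv\psi)$ is klt, and
\item $\frac Nk\ord_{P_j}(\psi)\geq c_j-\frac{\lambda+1}{2}$ for all $j$.
\end{enumerate}
Then $I^{(a+b+\lambda-1)}\subseteq I^{(a)}I^{(b)}$ for all $a,b\geq1$.
\end{proposition}

\begin{proof}
Set $m=a+b+\lambda-1$, and let $f\in I^{(m)}$ be a nonzero form of degree $D$. We will find $\widetilde f\in I^{(a)}\otimes I^{(b)}$ with $\widetilde f(x,x)=f(x)$.

Define $t_1,t_2$ by $t_1m=a+\frac{\lambda-1}2$ and $t_2m=b+\frac{\lambda-1}2$, so that $t_1+t_2=1$. Let $F_1$ and $F_2$ be the divisors of $f(x)$ and $f(y)$ on $Y$, and put
$$\Psi=\tfrac Nk\gamma^*\dv\psi,\qquad B=\Psi+t_1F_1+t_2F_2.$$
The support of $B$ does not contain $E$, because $E$ maps onto $G$ and onto both copies of $\PP^N$. Let $D_1=\lfloor t_1D\rfloor$, $D_2=\lceil t_2D\rceil$ and $L=D_1H_1+D_2H_2$. Then $D_1+D_2=D$, so $f$ is a section of $L|_E$, with divisor $F=F_1|_E=F_2|_E$. By \eqref{canonical},
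\begin{equation}\label{nef}
L-(K_Y+E+B)\equiv(D_1-t_1D+1)H_1+(D_2-t_2D+1)H_2.
\end{equation}
Both coefficients are positive, so this class is nef and big.

Let $\sigma\colon Y'\to Y$ be a log resolution of $(Y,E+B)$. We choose it so that the orders of vanishing along all the $Z_j\times\PP^N$ and $\PP^N\times Z_j$ are given by prime divisors on $Y'$. Let $E'$ be the strict transform of $E$, and write
$$K_{Y'}+E'+B'=\sigma^*(K_Y+E+B),\qquad M=\sigma^*L-\lfloor B'\rfloor.$$
The class of $M-E'-K_{Y'}-\{B'\}$ is the pullback of \eqref{nef}. The Kawamata--Viehweg vanishing theorem gives $H^1(Y',M-E')=0$, so every section of $M|_{E'}$ extends to $Y'$.

We claim that $f$ defines such a section. Write $K_{E'}+\Psi'=\sigma^*(K_E+\Psi|_E)$. Since $B|_E=\Psi|_E+F$, adjunction gives $B'|_{E'}=\Psi'+\sigma^*F$. The pair $(E,\Psi|_E)$ is klt, by a) and the smoothness of $E\to G$, so $\lfloor\Psi'\rfloor\leq0$. As $E'+B'$ has simple normal crossing support,
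$$\lfloor B'\rfloor\big|_{E'}=\lfloor B'|_{E'}\rfloor\leq\sigma^*F,$$
which proves the claim.

Let $\widetilde f\in H^0(Y',M)$ extend $f$. The components of $B'$ with negative coefficient are $\sigma$-exceptional, so $\widetilde f$ belongs to $H^0(Y,L)=R_{D_1}\otimes R_{D_2}$, and $\widetilde f(x,x)=f(x)$. The divisor on $Y'$ corresponding to $Z_j\times\PP^N$ has discrepancy $c_j-1$ over $Y$. By b), its coefficient in $B'$ is at least
$$\Big(c_j-\frac{\lambda+1}2\Big)+t_1mm_j-(c_j-1)=am_j+(m_j-1)\frac{\lambda-1}{2}\geq am_j.$$
Hence $\ord_{P_j}(\widetilde f)\geq am_j$ for all $j$, that is, $\widetilde f\in I^{(a)}\otimes R$. Since $\psi(y,x)=\pm\psi(x,y)$, the same computation gives $\widetilde f\in R\otimes I^{(b)}$. The intersection of these two spaces is $I^{(a)}\otimes I^{(b)}$.
\end{proof}

\section{Divisors on the Grassmannian}\label{section Grassmannian}

We keep the notation of Discussion \ref{disc}. We first show that condition a) in Proposition \ref{criterion} can be met as soon as condition b) leaves two thirds of $W_k$ available. This rests on two known theorems.

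\begin{theorem}[Gr\"unbaum \cite{Grunbaum}]\label{grunbaum}
Let $\Delta$ be a convex body of dimension $n$. A closed half-space containing the barycenter of $\Delta$ contains at least the fraction $(\frac n{n+1})^n>\frac13$ of its volume.
\end{theorem}

For a prime divisor $F$ on a smooth projective birational model of $G$, let $A_G(F)$ be its log discrepancy, and set
$$S(F)=\frac1{\vol(\OO_G(1))}\int_0^\infty\vol(\OO_G(1)-tF)\,dt.$$
The Grassmannian is K\"ahler--Einstein, hence K-semistable \cite{Berman}, and $-K_G\sim\OO_G(N+1)$. The valuative criterion for K-semistability therefore reads as follows.

\begin{theorem}[Fujita \cite{Fujita}, Li \cite{Li}]\label{Kss}
For every prime divisor $F$ over $G$, we have $A_G(F)\geq(N+1)S(F)$.
\end{theorem}

\begin{proposition}\label{klt}
Let $\bigoplus_kU_k$ be a graded subalgebra of $\bigoplus_kW_k$ such that
$$\liminf_{k\to\infty}\frac{\dim U_k}{\dim W_k}\geq\frac23.$$
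Then there are $k\geq1$ and a nonzero $\psi\in U_k$ such that $(G,\frac Nk\dv\psi)$ is klt.
\end{proposition}

\begin{proof}
Let $\mathfrak b_k$ be the base ideal of $U_k$. For a prime divisor $F$ over $G$, set $\tau(F)=\inf_k\ord_F(\mathfrak b_k)/k$. We first show that $\tau(F)\leq S(F)$.

Let $n=\dim G$, and let $\Delta\subseteq\mathbb R_{\geq0}^n$ be the Okounkov body of $\OO_G(1)$ for a flag whose divisor is $F$. By \cite[Section 1 and Theorem A]{LM}, the valuation of the flag maps the nonzero elements of any subspace $U\subseteq W_k$ onto exactly $\dim U$ lattice points of $k\Delta$, and $\dim W_k\sim k^n\vol(\Delta)$. The first coordinate of this valuation is $\ord_F$. Write $\Delta_{\geq t}$ for the part of $\Delta$ where the first coordinate is at least $t$. The values of $U_k$ lie in $k\Delta_{\geq\tau(F)}$, so counting lattice points gives
$$\vol(\Delta_{\geq\tau(F)})\geq\tfrac23\vol(\Delta).$$
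By Theorem \ref{grunbaum}, $\tau(F)$ is at most the first coordinate of the barycenter of $\Delta$. On the other hand, the codimension in $W_k$ of the sections with $\ord_F\geq tk$ is at most the number of lattice points in $k(\Delta\smallsetminus\Delta_{\geq t})$, so
$$\frac{\vol(\OO_G(1)-tF)}{\vol(\OO_G(1))}\geq\frac{\vol(\Delta_{\geq t})}{\vol(\Delta)}.$$
Integrating over $t$ shows that the first coordinate of the barycenter is at most $S(F)$. With Theorem \ref{Kss}, we conclude that $\tau(F)\leq A_G(F)/(N+1)$.

Now let $r=N(N+1)$, and let $\mathfrak j$ be the asymptotic multiplier ideal $\mathcal J(r\cdot\mathfrak b_\bullet)$. Then $\mathfrak j=\mathcal J(\frac rk\cdot\mathfrak b_k)$ for some $k>N$, and $\mathfrak b_l^r\subseteq\mathfrak b_{rl}\subseteq\mathfrak j^l$ for all $l$ by subadditivity \cite[Sections 11.1 and 11.2]{Laz}. Thus for every $F$,
$$\frac rk\ord_F(\mathfrak b_k)-A_G(F)<\ord_F(\mathfrak j)\leq r\,\tau(F)\leq NA_G(F).$$
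This says that $\frac Nk\ord_F(\mathfrak b_k)<A_G(F)$ for every $F$, so $\mathcal J(\frac Nk\cdot\mathfrak b_k)=\OO_G$. Since $N/k<1$, a general $\psi\in U_k$ satisfies $\mathcal J(\frac Nk\dv\psi)=\OO_G$ by \cite[Proposition 9.2.26]{Laz}.
\end{proof}

Next we count the conditions imposed on $W_k$ by one prime. We write $\Bin(n,\theta)$ for a binomial random variable with $n$ trials and success probability $\theta$.

\begin{proposition}\label{count}
Let $P$ be a homogeneous prime of height $h$, with $2\leq h\leq N$, and of degree $e$. For $0<\theta<1$,
$$\limsup_{k\to\infty}\frac{\dim\big(W_k/\{\psi~|~\ord_P(\psi)\geq\theta k\}\big)}{\dim W_k}\leq e\,\Pi_h(\theta),$$
where
$$\Pi_h(\theta)=\begin{cases}N\theta^{N-1}-(N-1)\theta^N&\text{if }h=N,\\[3pt] \sqrt{12\Pr[\Bin(N-2,\theta)\geq h-1]}&\text{if }h<N.\end{cases}$$
\end{proposition}

\begin{proof}
Set $\delta=N-h$. Choose coordinates $x=(u,z)$, with $u=(u_0,\ldots,u_\delta)$ and $z=(z_1,\ldots,z_h)$, so that $R/P$ is a finite module of rank $e$ over $A=\CC[u]$. Write $y=(u',z')$ accordingly. Let $K$ be the fraction field of $R/P$, and let $\overline z$ be the image of $z$. Since $K$ is separable over $\CC(u)$, the substitution $z=\overline z+\zeta$ identifies the completion of $R_P$ with $K[[\zeta_1,\ldots,\zeta_h]]$. Under this identification,
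$$\frac{\partial}{\partial z_\alpha}=\frac{\partial}{\partial\zeta_\alpha}\qquad\text{and}\qquad\frac\partial{\partial u_\beta}=\partial_\beta-\sum_\alpha(\partial_\beta\overline z_\alpha)\frac\partial{\partial\zeta_\alpha},$$
where $\partial_\beta$ is the extension of $\partial/\partial u_\beta$ from $\CC(u)$ to $K$, acting on coefficients.

Suppose that $\psi\in W_k$ has $\ord_P(\psi)\geq j$. Let $\psi_j$ be the part of $\psi(u,\overline z+\zeta,u',z')$ of degree $j$ in $\zeta$. It has degree $k$ in $(u',z')$ and coefficients in $(R/P)_{k-j}$, and it is zero exactly when $\ord_P(\psi)>j$. The terms of lowest degree in $\zeta$ in the equations $(y\cdot\partial_x)\psi=0$ and $(x\cdot\partial_y)\psi=0$ are
$$\sum_\alpha\Big(z'_\alpha-\sum_\beta u'_\beta\,\partial_\beta\overline z_\alpha\Big)\frac{\partial\psi_j}{\partial\zeta_\alpha}=0\qquad\text{and}\qquad(u\cdot\partial_{u'}+\overline z\cdot\partial_{z'})\psi_j=0.$$
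Suppose further that $\psi_j$ has degree at most $i$ in $z'$, and let $\psi_{ij}$ be its part of degree $i$. The terms of highest degree in $z'$ in the last two equations are
\begin{equation}\label{two equations}
(z'\cdot\partial_\zeta)\psi_{ij}=0\qquad\text{and}\qquad(u\cdot\partial_{u'})\psi_{ij}=0.
\end{equation}
We filter $W_k$ first by $j$ and then by $i$. The map $\psi\mapsto\psi_{ij}$ embeds each graded piece in the space of solutions of \eqref{two equations}. That space is the tensor product of the kernel of $z'\cdot\partial_\zeta$ on $\CC[z']_i\otimes\CC[\zeta]_j$ with the kernel of $u\cdot\partial_{u'}$ on $(R/P)_{k-j}\otimes\CC[u']_{k-i}$.

By Pieri's rule, the first kernel is zero if $i<j$, and otherwise it is the representation of $\mathrm{GL}_h$ associated to $(i,j)$. Its dimension is then
$$w_h(i,j)=\frac{i-j+1}{i+1}\binom{i+h-1}{h-1}\binom{j+h-2}{h-2}.$$
In one variable the corresponding dimension $w_1(i,j)$ is $1$ if $j=0$, and $0$ otherwise. To bound the second kernel, note that the torsion-free graded $A$-module $R/P$ embeds in $A(r)^{\oplus e}$ for some $r\geq0$. Since $u\cdot\partial_{u'}$ commutes with this embedding, the second kernel has dimension at most $e\,w_{\delta+1}(k-j+r,k-i)$. So the numerator in the statement is at most
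\begin{equation}\label{numerator}
e\sum_{0\leq j<\theta k}\ \sum_{i=j}^kw_h(i,j)\,w_{\delta+1}(k-j+r,k-i).
\end{equation}
The branching rule for the rectangular partition $(k,k)$ under $\mathrm{GL}_h\times\mathrm{GL}_{\delta+1}$ gives
\begin{equation}\label{denominator}
\dim W_k=\sum_{j=0}^k\ \sum_{i=j}^kw_h(i,j)\,w_{\delta+1}(k-j,k-i).
\end{equation}
For $h\geq2$, $w_h(i,j)$ is a polynomial whose part of top degree is a positive multiple of $(i-j)(ij)^{h-2}$. We can thus compare \eqref{numerator} and \eqref{denominator} as Riemann sums in $\xi=j/k$ and $\xi'=i/k$, and the constant $r$ disappears in the limit.

If $\delta=0$, only $i=k$ contributes, and the ratio tends to
$$e\,\frac{\int_0^\theta(1-\xi)\xi^{N-2}\,d\xi}{\int_0^1(1-\xi)\xi^{N-2}\,d\xi}=e\big(N\theta^{N-1}-(N-1)\theta^N\big).$$

Now let $\delta\geq1$. Regard $\xi$ and $\xi'$ as independent random variables with density proportional to $\xi^{h-2}(1-\xi)^{\delta-1}$ on $[0,1]$, which is the beta distribution with parameters $\alpha=h-1$ and $\beta=\delta$. The ratio tends to $e$ times
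\begin{equation}\label{ratio}
\frac{\EE\big[(\xi'-\xi)^2\,1_{\xi\leq\xi'}\,1_{\xi\leq\theta}\big]}{\EE\big[(\xi'-\xi)^2\,1_{\xi\leq\xi'}\big]}.
\end{equation}
The denominator equals $\Var(\xi)$. The fourth central moment $\mu_4$ of $\xi$ satisfies
$$\frac{\mu_4}{\Var(\xi)^2}=3+6\,\frac{(\alpha-\beta)^2(\alpha+\beta+1)-\alpha\beta(\alpha+\beta+2)}{\alpha\beta(\alpha+\beta+2)(\alpha+\beta+3)}\leq9,$$
because $(\alpha-\beta)^2\leq\alpha\beta(\alpha+\beta)$ when $\alpha,\beta\geq1$. Hence
$$\EE\big[(\xi'-\xi)^4\,1_{\xi\leq\xi'}\big]=\mu_4+3\Var(\xi)^2\leq12\Var(\xi)^2,$$
and by the Cauchy--Schwarz inequality \eqref{ratio} is at most $\sqrt{12\Pr[\xi\leq\theta]}$. Finally, $\xi$ has the same distribution as the $(h-1)$st smallest of $N-2$ independent uniform points in $[0,1]$. Therefore $\Pr[\xi\leq\theta]=\Pr[\Bin(N-2,\theta)\geq h-1]$.
\end{proof}

\section{Harbourne's Conjecture for ideals of small degree}\label{section main}

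We now combine the results of the last two sections.

\begin{theorem}\label{main}
Let $X\subsetneq\PP^N$ be a nonempty reduced scheme of dimension $d$ and degree $e$ over a field of characteristic $0$. Let $I$ be the ideal of $X$, or more generally any ideal as in \eqref{fat}, and let $c$ be its big height. Set $\ell=\ln(11e)$. Suppose that the integer $\lambda$ satisfies one of the following:
\begin{enumerate}[a)]
\item $\lambda\geq14\ell+4\sqrt{\ell\min\{c,d\}}$;
\item $d=0$ and $\lambda\geq2\ell+2\ln\ell-1$;
\item $\lambda=c$ and $e\leq1.1^c/12$;
\item $d=0$, $\lambda=N$ and $e\leq2^N/(3N)$.
\end{enumerate}
Then for all $a,b,n\geq1$,
$$I^{(a+b+\lambda-1)}\subseteq I^{(a)}I^{(b)}\qquad\text{and}\qquad I^{(\lambda n-\lambda+1)}\subseteq I^n.$$
In particular, $\rho(I)\leq\lambda$.
\end{theorem}

\begin{proof}
The second containment follows from the first by induction on $n$, taking $b=1$. If $N=1$ then $I$ is principal, so we assume $N\geq2$. In characteristic $0$, a field extension commutes with these symbolic powers, preserves $c$, $d$ and $e$, and does not affect containments. Since $I$ is defined over a finitely generated field, we may work over $\CC$.

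Set $\nu=(\lambda+1)/2\geq1$ and $\theta_j=(c_j-\nu)/N$. The spaces
$$U_k=\{\psi\in W_k~|~\ord_{P_j}(\psi)\geq\theta_jk\text{ for all }j\}$$
form a graded algebra, and the primes with $c_j\leq\nu$ impose no condition. We will show that
\begin{equation}\label{goal}
\Pi_{c_j}(\theta_j)\leq\frac1{3e}\qquad\text{whenever }c_j>\nu.
\end{equation}
Given this, we add the bounds of Proposition \ref{count} over $j$ and get $\liminf\dim U_k/\dim W_k\geq2/3$. Proposition \ref{klt} then provides the $\psi$ required by Proposition \ref{criterion}, and we are done.

So fix $j$ with $c_j>\nu$, and write $h=c_j$ and $\theta=\theta_j$. Note that $\ell\geq\ln11>9/4$.

First suppose that $h=N$, so that $c=N$ and
$$\Pi_N(\theta)=\Big(1-\frac\nu N\Big)^{N-1}\Big(1+\nu-\frac\nu N\Big).$$
In cases a) and b) we have $\nu\geq\ell+\ln\ell>2$, and therefore
$$(N-1)\ln\Big(1-\frac\nu N\Big)=-\nu+\sum_{i\geq1}\Big(\frac\nu N\Big)^i\Big(\frac1i-\frac\nu{i+1}\Big)\leq-\nu.$$
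Since $(1+\nu)\exp(-\nu)$ is decreasing in $\nu$, we get
$$\Pi_N(\theta)\leq(1+\nu)\exp(-\nu)\leq\frac{1+\ell+\ln\ell}{11e\,\ell}\leq\frac2{11e}.$$
In cases c) and d) we have $\nu=(N+1)/2$, so
$$\Pi_N(\theta)\leq2^{1-N}\Big(1-\frac1N\Big)^{N-1}\Big(1+\frac N2\Big)\leq\frac N{2^N}.$$
This gives \eqref{goal} in case d), and also in case c) because $1.1^N/12\leq2^N/(3N)$.

Now suppose that $h<N$, so that we are in case a) or c). Set $t=\nu-1$ and $\mu=\min\{c,d\}$, and let $T=\Bin(N-2,\theta)$. Then
$$\EE[T]\leq(h-1)-t\qquad\text{and}\qquad\Var(T)\leq\min\{h-\nu,\ N-h+\nu\}\leq\mu+1+t.$$
In case a), Bernstein's inequality gives
$$\Pr[T\geq h-1]\leq\exp\Big(-\frac{t^2}{2\Var(T)+2t/3}\Big)\leq\exp\Big(-\frac{t^2}{2(\mu+1)+8t/3}\Big).$$
Since $\ell>9/4$, we have
$$t\geq7\ell+2\sqrt{\mu\ell}-\tfrac12\geq\tfrac{16}3\ell+2\sqrt{(\mu+1)\ell},$$
and so $t^2\geq\frac{16}3\ell t+4(\mu+1)\ell$. Thus $\Pr[T\geq h-1]\leq\exp(-2\ell)$, and $\Pi_h(\theta)\leq\sqrt{12}/(11e)<1/(3e)$.

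In case c) we have $t=(c-1)/2$ and $h-1\leq2t$. As $\EE[2^T]\leq\exp(\EE[T])$, Markov's inequality gives
$$\Pr[T\geq h-1]\leq\Big(\frac{\exp(1)}2\Big)^{h-1}\exp(-t)\leq\Big(\frac{\exp(1)}4\Big)^t\leq1.1^{-4t}.$$
Hence $\Pi_h(\theta)\leq\sqrt{12}\cdot1.1^{1-c}\leq1.1/(\sqrt{12}\,e)<1/(3e)$. This proves \eqref{goal} in all cases.
\end{proof}

The room between $\lambda$ and $c$ can be converted into powers of the irrelevant ideal $\m$. The containments conjectured by Harbourne and Huneke \cite{HaHu} correspond to $\lambda=1$ below.

\begin{corollary}\label{HH corollary}
Let $I$ and $\lambda$ be as in Theorem \ref{main}, with $\lambda\leq c$. Then for all $n\geq1$,
$$I^{(cn-c+1)}\subseteq\m^{(c-\lambda)(n-1)}I^n\qquad\text{and}\qquad I^{(cn)}\subseteq\m^{(c-\lambda)n+\lambda-1}I^n.$$
If $\ln e=o(c)$ as $c\to\infty$, we can take $\lambda=o(c)$.
\end{corollary}

\begin{proof}
The partial derivatives of a form in $I^{(m+1)}$ lie in $I^{(m)}$, so Euler's formula gives $I^{(m+1)}\subseteq\m I^{(m)}$. Apply this repeatedly until the symbolic exponent is $\lambda n-\lambda+1$, and use Theorem \ref{main}. The last statement follows from condition a).
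\end{proof}

The next example, a standard construction in discrepancy theory \cite{AS}, shows that condition a) has the right order of magnitude for the first containment in Theorem \ref{main}.

\begin{example}\label{discrepancy}
Let $c$ be even, and let $t$ be an integer with $\sqrt{c\ln c}\leq t\leq c/4$. Fix a partition of $2c$ variables into two parts. A random set of $c$ variables meets the smaller part in at most $c/2-t$ elements with probability at least
$$\binom c{c/2-t}^2\Big/\binom{2c}c\geq\frac{(1-2t/c)^{2t}}{c+1}\geq\frac{\exp(-8t^2/c)}{c+1}.$$
There are at most $2^{2c}$ partitions. So some collection of $e\leq\lceil2c(c+1)\exp(8t^2/c)\rceil$ sets of $c$ variables contains such a set for every partition. Let $I$ be the intersection of the primes generated by these sets, and let $a=c/2-t+1$. The product of all the variables lies in $I^{(c)}$, but it is not a product of two monomials in $I^{(a)}$. Thus $I^{(2a+\lambda-1)}\subseteq I^{(a)}I^{(a)}$ forces $\lambda\geq2t$. Here $d=c-1$ and $\ell=O(t^2/c)$, so the bound in condition a) is $O(t)$.
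\end{example}

\begin{remark}
We do not know whether the square root term is needed for the containment in $I^n$, or whether $\rho(I)=O(\ell)$ in every dimension. We also do not know whether Theorem \ref{main} holds in prime characteristic. The next section answers the asymptotic form of both questions for ideals defining Cohen-Macaulay rings.
\end{remark}

\section{Resurgence of ideals defining Cohen-Macaulay rings}\label{section CM}

For $c\geq2$ and $e\geq1$, set
$$\nu(c,e)=c-\frac{c-1}{e^{1/(c-1)}}.$$
Then $1\leq\nu(c,e)<c$, and $\nu(c,e)\leq1+\ln e$ because $\exp(-t)\geq1-t$.

Containment in an integral closure is checked one valuation at a time, and this lets us replace the Grassmannian by the projective space of lines through a single point. We first treat finitely many points over a valuation ring. The passage to initial monomials in the proof is in the spirit of \cite{dFEM}, and the use of Frobenius follows \cite{HH}.

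\begin{lemma}\label{valuation lemma}
Let $K$ be an algebraically closed field with a nontrivial valuation $v$, whose valuation ring $V$ contains a field. Let $p_1,\ldots,p_e$ be nonzero points of $V^c$, where $c\geq2$, and let $\nu>\nu(c,e)$ be rational. If $0\neq f\in V[T_1,\ldots,T_c]$ vanishes to order at least $m\geq1$ at each $p_i$, then there is $g\in V[T_1,\ldots,T_c]$ vanishing at each $p_i$ such that
$$m\,v(g(0))\leq\nu\,v(f(0))\qquad\text{and}\qquad m\deg g\leq\nu\deg f.$$
\end{lemma}

\begin{proof}
Assume first that $K$ has prime characteristic $p$. Choose $\theta>0$ with $c-\nu<c\theta<c-\nu(c,e)$. The second inequality says that
\begin{equation}\label{theta}
e\,\theta^{c-1}<\Big(1-\frac1c\Big)^{c-1}.
\end{equation}
Let $U_k\subseteq K[T]_k$ be the space of forms of degree $k$ vanishing to order at least $\theta k$ at each $p_i$. These spaces form a graded algebra. Viewing the $p_i$ as points of $\PP^{c-1}$, we see that the codimension of $U_k$ is at most
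\begin{equation}\label{codim}
e\binom{\lceil\theta k\rceil+c-2}{c-1}=\big(e\,\theta^{c-1}+o(1)\big)\dim K[T]_k.
\end{equation}

Given a nonzero form $\phi$, scale it so that its coefficients lie in $V$ and one of them is a unit, and let $\init(\phi)$ be the lexicographically largest monomial whose coefficient is a unit. Then $\init(\phi\phi')=\init(\phi)\init(\phi')$. Finitely generated torsion-free $V$-modules are free, so $U_k\cap V[T]$ is a direct summand of $V[T]_k$. Reducing modulo the maximal ideal of $V$, we see that $U_k$ has exactly $\dim U_k$ initial monomials.

Let $C$ be the set of points $\alpha/k$, where $k\geq1$ and $T^\alpha$ is an initial monomial of $U_k$. It lies in the standard simplex of dimension $c-1$. We claim that the convex hull of $C$ contains the barycenter $(1/c,\ldots,1/c)$. Otherwise $C$ misses an open half-space whose boundary passes through the barycenter. By Theorem \ref{grunbaum}, the proportion of monomials of degree $k$ that are not initial monomials of $U_k$ is then at least $(1-1/c)^{c-1}-o(1)$. This contradicts \eqref{theta} and \eqref{codim}.

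The barycenter is therefore a convex combination of points of $C$, and we can take the coefficients to be rational. Multiplying the corresponding forms, we obtain $r\geq1$ and $\phi\in U_{cr}\cap V[T]$, scaled as above, with $\init(\phi)=(T_1\cdots T_c)^r$.

Let $q$ be a large power of $p$, and write $q-1=ar+b$ with $0\leq b<r$. The form $\Phi=\phi^a(T_1\cdots T_c)^b$ has degree $c(q-1)$, and its coefficient of $(T_1\cdots T_c)^{q-1}$ is a unit. Set $s=\lfloor\nu q/m\rfloor$. Since $V$ is perfect, we can write
$$\Phi f^s=\sum_{0\leq\alpha_1,\ldots,\alpha_c<q}g_\alpha^q\,T^\alpha\qquad\text{with }g_\alpha\in V[T].$$
The order of $\Phi f^s$ at $p_i$ is at least $(c\theta+\nu)q-c\theta r-m$, which exceeds $cq$ for $q$ large. So $\Phi f^s$ lies in the ideal $((T_1-p_{i1})^q,\ldots,(T_c-p_{ic})^q)$ of $K[T]$. Modulo this ideal, $g_\alpha^q$ is the constant $g_\alpha(p_i)^q$, and the $T^\alpha$ are linearly independent. Hence every $g_\alpha$ vanishes at $p_i$.

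Take $g=g_{(q-1,\ldots,q-1)}$. Then $g(0)^q$ is the coefficient of $(T_1\cdots T_c)^{q-1}$ in $\Phi f^s$. Because $\Phi$ is homogeneous of degree $c(q-1)$, this coefficient is a unit times $f(0)^s$. Thus $q\,v(g(0))=s\,v(f(0))$. Comparing degrees gives $q\deg g\leq s\deg f$. This proves the lemma in characteristic $p$.

For fixed $c$, $e$, $m$, $\nu$ and $\deg f$, the lemma is a first order sentence in the language of valued fields. Since it holds in every prime characteristic, it holds in an ultraproduct over all primes, which has residue characteristic $0$. By Robinson's theorem \cite{Robinson}, all algebraically closed, nontrivially valued fields of residue characteristic $0$ satisfy the same sentences. So the lemma holds in all of them.
\end{proof}

\begin{theorem}\label{CM}
Let $R$ be an excellent regular local ring containing a field, with perfect residue field. Let $I$ be a radical ideal of height $c\geq2$ such that $R/I$ is Cohen-Macaulay of multiplicity $e$. Then
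$$I^{(m)}\subseteq\overline{I^n}\qquad\text{whenever }m\geq\nu(c,e)\,n.$$
In particular, $\widehat\rho(I)\leq\nu(c,e)\leq1+\ln e$.
\end{theorem}

\begin{proof}
Let $\Bbbk$ be the algebraic closure of the residue field. The completion of the strict henselization of $R$ is a power series ring over $\Bbbk$, and it is faithfully flat over $R$ with geometrically regular fibers. Passing to it preserves our hypotheses and the multiplicity, and integral closures contract under faithfully flat maps. So we may assume that $R$ is a power series ring over $\Bbbk$.

After a general linear change of variables, write $R=A[[x_1,\ldots,x_c]]$ with $A=\Bbbk[[u_1,\ldots,u_d]]$. The $u_i$ generate a minimal reduction of the maximal ideal of the Cohen-Macaulay ring $R/I$, so $R/I$ is a free $A$-module of rank $e$. By the Jacobian criterion \cite[\S30]{Matsumura}, the Jacobian matrix of $I$ has rank $c$ modulo each minimal prime of $I$. As the variables are general, so does its submatrix of derivatives with respect to $x_1,\ldots,x_c$. Thus $R/I$ is generically \'etale over $A$. Setting $I_0=I\cap A[x]$, we have $R/I=A[x]/I_0$.

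Let $f\in I^{(m)}$. The ring $R/I^m$ is finite over $A$, so $A[x]$ maps onto it. Since $m\geq n$, we may change $f$ by an element of $I^m$ and assume that $0\neq f\in A[x]$. The Hasse derivatives of $f$ with respect to $x$ of order less than $m$ lie in $I$, and hence in $I_0$.

Let $v$ be a rank one discrete valuation of the fraction field of $R$ that is nonnegative on $R$. By the valuative criterion for integral closure \cite[Section 6.8]{HuSw}, it suffices to show that $v(f)\geq n\,v(I)$. Extend $v$ to an algebraic closure $K$ of the fraction field, with valuation ring $V$. Let $J\subseteq V[T_1,\ldots,T_c]$ be the ideal generated by the polynomials $h(T)$ with $h(x)\in I_0$. Then $V[T]/J=V\otimes_AR/I$ is free of rank $e$ over $V$, with \'etale generic fiber. It follows that $J$ consists of all polynomials in $V[T]$ that vanish at certain points $p_1,\ldots,p_e\in V^c$. By the previous paragraph, $f(T)$ vanishes to order at least $m$ at these points.

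The point $x=(x_1,\ldots,x_c)\in V^c$ is not one of the $p_i$, because $I_0\neq0$. We translate it to the origin and apply Lemma \ref{valuation lemma}. For each rational $\nu>\nu(c,e)$, we get $g\in J$ with $m\,v(g(x))\leq\nu\,v(f)$. But $g(x)\in IV$, so $m\,v(I)\leq\nu\,v(f)$. Letting $\nu$ decrease to $\nu(c,e)$ gives $v(f)\geq n\,v(I)$.
\end{proof}

\begin{corollary}
Let $R$ and $I$ be as in Theorem \ref{CM}. Then $I^{(m)}\subseteq I^n$ whenever $m\geq\nu(c,e)(n+\dim R-1)$. In particular, $I^{(cn-c+1)}\subseteq I^n$ for all $n\geq2e^{1/(c-1)}\dim R$.
\end{corollary}

\begin{proof}
The Brian\c con--Skoda theorem \cite[Chapter 13]{HuSw} gives $\overline{I^{n+\dim R-1}}\subseteq I^n$, and the first statement follows. For the second, our bound on $n$ gives $(c-\nu(c,e))n\geq c\dim R$, so $cn-c+1\geq\nu(c,e)(n+\dim R-1)$.
\end{proof}

Containments of homogeneous ideals can be checked after localizing at the irrelevant ideal, so these results also apply to reduced arithmetically Cohen-Macaulay schemes over a perfect field. Finite sets of points already show that there is little room for improvement.

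\begin{example}\label{grid}
Let $c,w\geq2$, and let $Z\subseteq\PP^c_\CC$ be the complete intersection $x_0^w=x_1^w=\cdots=x_c^w$. Let $I$ be the ideal of $X=Z\smallsetminus\{O\}$, where $O=[1:\cdots:1]$, so that $e=w^c-1$.

On the blowup of $\PP^c$ along $X$, the equations of $Z$ give a linear system whose only base point is $O$. By Zariski's theorem on linear systems with finite base locus \cite[Section 2.1]{Laz}, a multiple of this divisor class is free. So for some $m$ there is a form $f\in I^{(m)}$ of degree $mw$ with $f(O)\neq0$. On the other hand, by the Cayley--Bacharach theorem \cite{EGH}, every form in $I$ of degree less than $c(w-1)$ vanishes at $O$. The map to $\CC[t]$ sending every $x_i$ to $t$ therefore takes $I$ into $(t^{c(w-1)})$, and $f$ to a nonzero scalar multiple of $t^{mw}$. Thus $f^j\notin\overline{I^n}$ whenever $jmw<nc(w-1)$, and
$$\rho(I)\geq\widehat\rho(I)\geq c\Big(1-\frac1w\Big).$$
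For $w=2$ this reads $\rho(I)\geq\frac12\log_2(e+1)$, so the logarithmic bounds in Theorems \ref{main} and \ref{CM} are optimal up to a constant factor. For every $w$,
$$\nu(c,e)-c\Big(1-\frac1w\Big)\leq\frac cw-\frac{c-1}w\,w^{-1/(c-1)}\leq\frac{1+\ln w}w<1.$$
\end{example}

\end{document}
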